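# Second syzygies of $H^*(BO;\mathbb F_2)$ and a counterexample to Bousfield's splitting conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pengelley and Williams found minimal generators and relations for $H^*(BO;\mathbb F_2)$ as an unstable algebra over the Steenrod algebra. Their result gives homological degrees $0$ and $1$ of a conjecture of Bousfield, which predicts that the unstable Ext groups of $H^*\mathbb RP^\infty$ split according to binary weight. We determine the second syzygies and prove the splitting in degree $2$. We then show that it fails in every degree $s\ge3$. The same holds for the companion conjecture on $\Sigma\mathbb CP^\infty$. No machine computation is used.

## 1. Introduction

Let $\mathbb F=\mathbb F_2$, let $A$ be the Steenrod algebra, and let $\mathcal U$ be the category of unstable $A$-modules. Put
$$S=H^*BO,\qquad H=H^*\mathbb RP^\infty=\mathbb F[x],\qquad E^{s,t}(M)=\operatorname{Ext}^s_{\mathcal U}(M,\Sigma^t\mathbb F).$$
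The *weight* $\alpha(m)$ is the number of ones in the binary expansion of $m$. The $x^m$ with $\alpha(m)\le n$ span a submodule $M_n\subset H$. Put $G_n=M_n/M_{n-1}$.

The syzygies of $S$ are measured by its André–Quillen homology
$$\operatorname{Syz}_s(S)=\pi_s(\mathbb F\otimes_AQX_\bullet),$$
where $X_\bullet\to S$ is a simplicial resolution by free unstable algebras and $Q$ denotes algebra indecomposables. For $s=0,1$ these are the spaces of minimal generators and minimal relations.

The Wu formula gives $QS\cong\Sigma H$. Since $S$ is polynomial, $\Sigma^{-1}QX_\bullet$ is a free resolution of $H$ in $\mathcal U$ (see [Mi, §2]). Therefore
$$\operatorname{Syz}_s(S)_{t+1}\ \text{ is dual to }\ E^{s,t}(H).$$
The groups $E^{s,t}(H)$, $t>0$, also form the unstable Adams $E_2$-term of $SO$.

### Previous results

The main theorem of Pengelley and Williams [PW1] says that $S$ is minimally presented by the generators $w_{2^n}$ and relations
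$$\rho(n,i)=Sq^{2^i}w_{2^n}+Sq^{2^{n-1}}Sq^{2^i}w_{2^{n-1}}+\text{decomposables},\qquad 0\le i\le n-2.$$
They later found minimal presentations for $\mathbb CP^\infty$ and $BU$ at odd primes [PW2], and for the finite real projective spaces [PW3]. All these results concern $s\le1$.

The proof in [PW1] shows that the generators and relations of $H$ correspond exactly to those of the $G_n$. This is the case $s\le 1$ of the following conjecture, published by Bousfield and Davis [BD].

**Splitting conjecture.** *For all $s$ and $t$, $E^{s,t}(H)\cong\bigoplus_nE^{s,t}(G_n)$. The same holds for the weight filtration of $H^*\Sigma\mathbb CP^\infty$.*

The conjecture is closely tied to the descriptions of the unstable Adams spectral sequences of $SO$ and $U$ proposed by Bousfield–Davis and by Mahowald; see [BD] and Lesh [Le]. I know of no earlier counterexample, and of no earlier proof for any complete line $s\ge2$.

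### New results

Let $\sigma_n:H/M_{n-1}\to\Sigma^{2^n-1}\mathbb F$ be the projection to the bottom class. The usual class $h_j$ is defined in $\operatorname{Ext}^1_{\mathcal U}(\Sigma^t\mathbb F,\Sigma^{t+2^j}\mathbb F)$ when $2^j\le t$. Define
$$\mathcal I_n^0=\{\varnothing\},\qquad \mathcal I_n^1=\{(i):0\le i\le n-2\},$$
$$\mathcal I_n^2=\{(i,j):0\le i\le j\le n-2,\ j\ne i+1\}\ \cup\ \{(i,n):0\le i\le n-3\}.$$
For a sequence $I$, let $h_I$ be the corresponding product of the $h_i$ and $|I|$ the sum of the $2^i$. For $I\in\mathcal I_n^s$, the Yoneda product $\sigma_nh_I$ lies in $E^{s,\,2^n-1+|I|}(H/M_{n-1})$. It gives classes for both $H$ and $G_n$.

**Theorem A.** *Let $s\le2$. For each $n$, the classes $\sigma_nh_I$ with $I\in\mathcal I_n^s$ form a basis of $E^{s,*}(G_n)$. Taken over all $n$, they form a basis of $E^{s,*}(H)$.*

*In particular, $\operatorname{Syz}_2(S)$ has a basis consisting of*

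- *one element of degree $2^n+2^i+2^j$ for each $0\le i\le j\le n-2$ with $j\ne i+1$;*
- *one element of degree $2^{n+1}+2^i$ for each $0\le i\le n-3$.*

The cases $s\le1$ recover the theorem of [PW1]. Indeed, let $R$ be the free unstable algebra on the $w_{2^n}$, and let $J=\ker(R\to S)$. The surjection splits as a map of algebras, so $J/R^+J=\ker(QR\to QS)$. The class $\sigma_nh_i$ reads off the coefficient of $Sq^{2^i}w_{2^n}$ in a relation. Hence the $\rho(n,i)$ minimally generate $J$. In the same way, $\sigma_nh_ih_j$ reads off the coefficient of $Sq^{2^j}\rho(n,i)$ in a second syzygy.

**Theorem B.** *Let $\delta$ be the connecting homomorphism of*
$$0\to G_{k-2}\to M_{k-1}/M_{k-3}\to G_{k-1}\to0.$$

1. *For every $k\ge7$, the map $\delta:E^{3,2^k}(G_{k-2})\to E^{4,2^k}(G_{k-1})$ is nonzero.*
2. *For every $s\ge3$ there is $u\ge0$ such that $\delta:E^{s,2^k+u}(G_{k-2})\to E^{s+1,2^k+u}(G_{k-1})$ is nonzero for all large $k$.*

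**Corollary C.** *For each of $\mathbb RP^\infty$ and $\Sigma\mathbb CP^\infty$, the splitting conjecture holds in homological degree $s$ if and only if $s\le2$. For each $s\ge3$ it fails for infinitely many $t$. In particular, it fails at $(s,t)=(3,128)$ and $(4,128)$.*

Theorem A is proved in Section 3. For Theorem B, Section 4 constructs a nonzero connecting homomorphism between weights $2$ and $1$ in stable Ext. Section 5 moves it to weights $k-2$ and $k-1$ by Poincaré duality in $\mathbb RP^{2^k-1}$, and then gives an explicit unstable cycle for its source.

## 2. Lambda complexes

We index the lambda algebra $\Lambda$ by internal degree, writing $\mu_p=\lambda_{p-1}$ for $p\ge1$. The monomial $\mu_{p_1}\cdots\mu_{p_s}$ has *length* $s$ and *degree* $\sum p_i$. It is *admissible* if $p_{i+1}<2p_i$ for all $i$. Admissible monomials form a basis, and
$$\mu_c\mu_e=\sum\binom{p-c-1}{q-2c}\mu_p\mu_q\quad(e\ge2c),\qquad d\mu_e=\sum\binom{p-1}{q}\mu_p\mu_q. \tag{2.1}$$
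The sums run over admissible pairs of the appropriate degree. A binomial coefficient with negative lower entry is zero. The subcomplex $\Lambda(m)$ is spanned by $1$ and the admissible monomials with $p_1\le m$.

Let $M$ be a bounded-below $A$-module of finite type, with dual $M_*$. Put $L(M)=M_*\otimes\Lambda$, with
$$d(ey)=e\,dy+\sum_{i\ge1}(eSq^i)\mu_iy.$$
In length $s$ and degree $t$, its cohomology is $\operatorname{Ext}^s_A(M,\Sigma^t\mathbb F)$. Right multiplication by $\mu_{2^j}$ induces multiplication by $h_j$. If $M$ is unstable, the subcomplex
$$L^u(M)=\bigoplus_m (M_*)_m\otimes\Lambda(m)$$
computes $E^{s,t}(M)$. These identifications respect connecting homomorphisms; see [BC].

We write $e_m$ for the dual of $x^m$ and call it the *cell* $m$. In $L(H)$,
$$de_m=\sum_{i\ge1}\binom{m-i}{i}e_{m-i}\mu_i. \tag{2.2}$$
In $L(G_n)$ one keeps only the cells of weight $n$.

We use two known facts about $\operatorname{Ext}_A^{s,t}=H^{s,t}(\Lambda)$.

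**(E1)** [Ad, Wa] The $h_i$ form a basis of $\operatorname{Ext}^1_A$. The $h_ih_j$ with $i\le j$ and $j\ne i+1$ form a basis of $\operatorname{Ext}^2_A$. The group $\operatorname{Ext}^3_A$ is spanned by the triple products and by classes $c_i$ of degree $11\cdot2^i$, subject only to
$$h_ih_{i+1}=0,\qquad h_ih_{i+2}^2=0,\qquad h_{i+1}^3=h_i^2h_{i+2}.$$
The injective differential algebra map $\theta(\mu_p)=\mu_{2p}$ raises all these subscripts by one. In particular it is injective on $\operatorname{Ext}_A^3$.

**(E2)** $\operatorname{Ext}_A^{4,2^j+1}$ is zero for $j\ne6$, and is spanned by $D_3$ for $j=6$.

This is read off from Lin's calculation of $\operatorname{Ext}^4_A$ [Li2]. The indecomposables of odd degree lie in degrees $21,37,65,73$. No $h_ac_i$ has degree $2^j+1$. A product of four $h$'s in that degree must be $h_0h_{j-2}^2h_{j-1}=0$.

The next two lemmas are standard. The first goes back to [Si].

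**Lemma 2.1.** *$\Lambda(m)$ is spanned by all monomials, admissible or not, with $p_i\le m+p_1+\dots+p_{i-1}$ for every $i$. Consequently, if $z\in L^u(M)$ has degree $t$ and $p\le t$, then $z\mu_p\in L^u(M)$.*

*Proof.* Admissible monomials with $p_1\le m$ satisfy the inequalities. A relation (2.1) replaces $(c,e)$ by pairs $(p,q)$ with $c<p\le e-c$ and $q<e$. This preserves the inequalities and increases the monomial lexicographically, so rewriting ends in $\Lambda(m)$. ∎

For unstable $M$, write $Sq_0v=Sq^{|v|}v$ and $M/Sq_0M=\Sigma\Omega M$.

**Lemma 2.2.** *Let $M$ be unstable of finite type, with $M^0=0$ and $Sq_0$ injective. Then*
$$\bigoplus_m\big((M/Sq_0M)_*\big)_m\otimes\Lambda(m-1)\ \subset\ L^u(M)$$
*is a quasi-isomorphism. Its source is $L^u(\Omega M)$ with degrees raised by one.*

*Proof.* In length zero, the cohomology of each side is the dual of $\mathbb F\otimes_AM$. The assertion holds for free modules, since $\Omega F(m)=F(m-1)$.

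In general choose $0\to M'\to P\to M\to0$ with $P$ free of finite type and $P^0=0$. Then $M'$ satisfies the hypotheses, and the sequence remains exact after applying $\Omega$, by the snake lemma. Now induct on length, using the long exact sequences. ∎

## 3. Proof of Theorem A

The main step is an upper bound for $E^{s,t}(G_n)$. As in Wang's calculation of $\operatorname{Ext}^3_A$ [Wa], we use $\theta$ to set up an induction.

For $n\ge2$, two applications of Lemma 2.2 give quasi-isomorphisms $C_n\subset B_n\subset L^u(G_n)$, where
$$B_n=\bigoplus_{\alpha(m)=n-1}e_{2m+1}\Lambda(2m),\qquad C_n=\bigoplus_{\alpha(m)=n-2}e_{4m+3}\Lambda(4m+1).$$
By (2.2), the formula $\Theta(e_my)=e_{2m+1}\theta(y)$ defines an injective chain map $L^u(G_{n-1})\to B_n$. It sends degree $t$ to degree $2t+1$.

Let $X_n$ be the quotient of $G_n$ that retains the degrees congruent to $3$ modulo $4$. Then $C_n\subset L(X_n)$.

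Call $j$ a *gap* of $m$ if the binary digits of $m$ in positions $j$ and $j+1$ are $0$ and $1$ respectively. The only number of weight $n$ with no gap is $2^n-1$. For $2^j\le m$, binary subtraction shows that
$$\alpha(m-2^j)=\alpha(m)\iff j\text{ is a gap of }m. \tag{3.1}$$
The *top term* of a chain is its nonzero term on the highest cell.

**Lemma 3.1.** *If $a$ is the least gap of $m$, the top term of $de_m$ in $L(G_{\alpha(m)})$ is $e_{m-2^a}\mu_{2^a}$. If $m$ is even and $a$ is its least positive gap, the same holds after discarding odd cells.*

*Proof.* Put $x_i=x^{2^i}$, so that $Sq\,x_i=x_i+x_{i+1}$. Suppose $x^m$ occurs in $Sq\,x^{m'}$, where $m'<m$ has the same weight. Then $x^m$ is obtained by raising some indices in $x^{m'}=\prod x_i$ by one, without producing a repeated index. The lowest raised index $j$ is a gap of $m$, and $m-m'\ge2^j$. If $m'$ is even, then $j>0$. Conversely, each gap $j$ gives the term $e_{m-2^j}\mu_{2^j}$. ∎

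**Lemma 3.2.** *Let $X$ have dimension at most one in each degree. Let $z\in L(X)$ be a cycle of length $s$ and degree $t$, with top term $e_my$. Suppose that $de_m$ has top term $e_{m-2^a}\mu_{2^a}$, and that $\operatorname{Ext}_A^{s,t-m'}=0$ for every cell $m'$ of $X$ with $m-2^a<m'<m$. Then $h_a[y]=0$.*

*Proof.* The coefficient of $z$ on the highest intermediate cell is a cycle, hence a boundary. Adding boundaries, we remove all intermediate terms, working downwards. The coefficient of $e_{m-2^a}$ in $dz=0$ then shows that $\mu_{2^a}y$ is a boundary. ∎

**Proposition 3.3.** *For $s\le2$, the dimension of $E^{s,t}(G_n)$ is at most the number of $I\in\mathcal I_n^s$ with $2^n-1+|I|=t$.*

*Proof.* The modules $G_0=F(0)$ and $G_1=F(1)$ are free, and $C_2=e_3\mathbb F[\mu_1]$. This settles $n\le2$. Lemma 3.1 settles $s=0$.

Let $n\ge3$ and induct on $n$. Raising each entry by one identifies $\mathcal I_{n-1}^s$ with the elements of $\mathcal I_n^s$ having no zero entry. These elements account for the image of $\Theta_*$.

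**Length one.** In odd degrees, every cycle of $B_n$ is the image of a cycle under $\Theta$.

In even degree $t$, the top coefficient of a nonzero cycle of $C_n$ is a cycle of odd degree in $\Lambda$. So the top term is $e_{t-1}\mu_1$, and there is at most one such cycle. Suppose $t-1\equiv3\pmod 4$ has a least gap $a$. Then $a\ge2$, and Lemma 3.2 applied to $X_n$ gives $h_0h_a=0$, which is false. Hence $t=2^n$. This accounts for $I=(0)$.

**Length two, $t$ odd.** By (E1) and the long exact sequence, the even-degree part of $H^2(\Lambda/\theta\Lambda)$ is spanned by $h_0^2$. The complex $\Lambda/\theta\Lambda$ is zero in length one and even degree. So $\mu_1^2$ is its only nonzero cycle of length two and even degree.

Let $z\in C_n$ be a cycle, and consider its image in $B_n/\operatorname{im}\Theta$. Since $\Lambda(2m)/\theta\Lambda(m)$ embeds in $\Lambda/\theta\Lambda$, this image is zero or has top term $e_{t-2}\mu_1^2$. Thus the cokernel of $\Theta_*$ has dimension at most one in degree $t$.

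If the image is nonzero, then $z$ itself has top term $e_m\mu_1^2$, with $m=t-2\equiv3\pmod4$. Suppose $m$ has a least gap $a$, necessarily at least $2$. Let $m'$ be a cell of $X_n$ with $m-2^a<m'<m$. Then $t-m'$ exceeds $2$ and is congruent to $2$ modulo $4$. If $\operatorname{Ext}_A^{2,t-m'}\ne0$, then $t-m'=2+2^j$, so $m'=m-2^j$ with $j<a$. This contradicts (3.1).

Lemma 3.2 therefore gives $h_0^2h_a=0$, which is false. Hence $m=2^n-1$. This accounts for $I=(0,0)$.

**Length two, $t\equiv2\pmod4$.** Let $e_{4m+3}y$ be the top term of a cycle in $C_n$. The degree $r$ of $y$ is $3$ modulo $4$, so $\operatorname{Ext}_A^{2,r}=0$ and $y=d\mu_r$. This contains $\mu_{r-1}\mu_1$, so $r-1\le4m+1$ and hence $r\le4m-1$. Adding the boundary of $e_{4m+3}\mu_r\in C_n$ removes the top term. Thus the cohomology vanishes.

**Length two, $t=4T+4$.** Define a chain map
$$\psi:L^u(G_{n-2})\to C_n,\qquad \psi(v)=\Theta^2(v)\mu_1.$$
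The highest cell that can occur in a cycle $z\in C_n$ of degree $t$ is $4(T-1)+3$. Call $z$ *exceptional* if $T-1\equiv2\pmod4$ and its coefficient on this cell represents $h_0h_2$. The nonexceptional cycles form a subspace of codimension at most one.

*Claim 1. A nonexceptional cycle $z$ is homologous to $\psi(v)$ for a cycle $v$ of length one and degree $T$.*

We descend on $m$, starting with $m=T-1$, $v=0$ and $z'=z$. At stage $m$ we have:

- a chain $v\in L^u(G_{n-2})$ on cells greater than $m$, with $dv$ on cells at most $m$;
- a chain $z'\in C_n$ on cells at most $4m+3$, equal to $z+\psi(v)$ modulo boundaries.

If $\alpha(m)\ne n-2$, there is nothing to do at this stage. Otherwise put $r=T-m$. Let $y$ be the coefficient of $e_m$ in $dv$, and $y'$ the coefficient of $e_{4m+3}$ in $z'$. From $d^2v=0$ and $dz'=\psi(dv)$ we get
$$dy=0,\qquad dy'=\theta^2(y)\mu_1.$$
So $h_0\theta^2[y]=0$. By (E1), $[y]$ is $0$ or $h_0^2$.

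Suppose $[y]=0$, so that $y=\varepsilon\,d\mu_r$ with $\varepsilon\in\mathbb F$. Then $y'+\varepsilon\mu_{4r}\mu_1$ is a cycle. The cycles of length two and degree $4r+1$ are spanned by $d\mu_{4r+1}$ and, if $r$ is a power of two, by $\mu_{4r}\mu_1$. In the latter case $d\mu_r=0$, so we are free to change $\varepsilon$. In all cases we can therefore write
$$y=\varepsilon\,d\mu_r,\qquad y'=\varepsilon\mu_{4r}\mu_1+\varepsilon'd\mu_{4r+1}.$$
By (2.1),
$$d\mu_{4r+1}=\mu_{4r}\mu_1+\mu_{4r-1}\mu_2+\text{terms with smaller first index}.$$
If $(\varepsilon,\varepsilon')\neq(0,0)$, the condition $y'\in\Lambda(4m+1)$ forces $4r-1\le4m+1$, so $r\le m$. We may then add $\varepsilon e_m\mu_r$ to $v$, and add $\varepsilon\psi(e_m\mu_r)+\varepsilon'd(e_{4m+3}\mu_{4r+1})$ to $z'$. This completes the stage.

Suppose instead that $[y]=h_0^2$. Then $r=2$, $v=e_{T-1}\mu_1$, and $0$ is a gap of $T-1$. But the first stage produces $v=e_{T-1}\mu_1$ only if the top coefficient of $z$ represents $h_0h_2$. So $z$ would be exceptional. This proves Claim 1.

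*Claim 2. Exceptional cycles occur only for $t=2^{n+1}$.*

Put $m=T-1\equiv2\pmod4$. Suppose $m$ has a least positive gap $a$, necessarily at least $2$. Restrict $z$ to the submodule of $X_n$ with cells $4m'+3$, $m'$ even. By Lemma 3.1 and the chain map $\Theta^2$, the top term of $de_{4m+3}$ there is $e_{4(m-2^a)+3}\mu_{2^{a+2}}$.

For an intermediate even $m'$, the number $T-m'$ is odd and greater than one. Hence $\operatorname{Ext}_A^{2,4(T-m')+1}=0$. Lemma 3.2 gives $h_0h_2h_{a+2}=0$, which is false. So $0$ is the only gap of $m$. This means $m=2^{n-1}-2$ and $t=2^{n+1}$, proving Claim 2.

By induction, the image of $\psi_*$ has dimension at most one in each degree $2^n+2^j$ with $2\le j\le n-2$, and is zero elsewhere. This accounts for $I=(0,j)$. The exceptional case accounts for $I=(0,n)$. ∎

**Proof of Theorem A.** By (2.1) and (2.2), the formula $e_my\mapsto\mu_{m+1}y$ defines a chain map $L(H)\to\Lambda$. It is the algebraic Kahn–Priddy map of [Li1], and it sends the stable image of $\sigma_nh_I$ to $h_nh_I$.

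By (E1), the products $h_nh_I$ with $n\ge0$ and $I\in\mathcal I_n^s$ are linearly independent. So the classes $\sigma_{n'}h_I$ with $n'\ge n$ are independent in $E^{s,*}(H/M_{n-1})$. On the other hand,
$$\dim E^{s,t}(H/M_{n-1})\le\sum_{n'\ge n}\dim E^{s,t}(G_{n'}).$$
Proposition 3.3 now shows that these classes form a basis. Taking $n=0$ gives the assertion for $H$.

The exact sequence
$$E^{s,t}(H/M_n)\to E^{s,t}(H/M_{n-1})\to E^{s,t}(G_n)$$
shows that the classes with $n'=n$ remain independent in $E^{s,t}(G_n)$. They span it by Proposition 3.3. ∎

## 4. A nonzero stable class

Let $\bar H$ be the positive-degree part of $H$, and let $\bar M_2=M_2\cap\bar H$. Let $F\subset\bar H$ be the span of the $x_i=x^{2^i}$, and put $F_k=F/F^{\ge2^k}$.

Give $H$ the coproduct for which $x$ is primitive. Let $\partial$ be the differential of the reduced cobar complex $\bar H\to\bar H^{\otimes2}\to\cdots$, and let $\nu:\bar H^{\otimes2}\to\bar H$ be multiplication. There is an exact sequence of $A$-modules
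$$0\to G_2\xrightarrow{\ \partial\ }(F\otimes F)^{\Sigma_2}\xrightarrow{\ \nu\ }F\to\Sigma\mathbb F\to0. \tag{4.1}$$
Here $\partial(x_ix_j)=x_i\otimes x_j+x_j\otimes x_i$ and $\nu(x_i\otimes x_i)=x_{i+1}$.

Let $\mathbf b\in\operatorname{Ext}_A^2(\Sigma\mathbb F,G_2)$ be the class of (4.1). Let $\mathbf a\in\operatorname{Ext}_A^3(\Sigma\mathbb F,F)$ be its image under the connecting homomorphism of
$$0\to F\to\bar M_2\to G_2\to0. \tag{4.2}$$

**Proposition 4.1.** *The class $\mathbf ah_1\in\operatorname{Ext}_A^4(\Sigma^{-1}\mathbb F,F)$ is nonzero. So is its image in $\operatorname{Ext}_A^4(\Sigma^{-1}\mathbb F,F_k)$ for each $k\ge7$.*

*Proof.* We use three standard facts.

(i) $\operatorname{Hom}_A(H,H^{\otimes n})$ is spanned by the algebra maps sending $x$ to a linear form, possibly zero [AGM, Sc].

(ii) $\operatorname{Ext}_A^s(\Sigma^{-1}\mathbb F,H^{\otimes n})=0$ for $s\ge2$. Indeed, $H^{\otimes n}$ is a reduced injective in $\mathcal U$ [Sc], and for $s\ge2$ the $s$-th derived destabilization of $\Sigma^{-1}\mathbb F$ is a suspension [LZ]. The vanishing also holds for the summand $\bar H^{\otimes n}$.

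(iii) $\operatorname{Ext}^1_A(\Sigma^{-1}\mathbb F,Y)\cong\operatorname{Hom}_A(H,Y)$, naturally in unstable $Y$. To see this, note that the left side is $\operatorname{Hom}_A(\Sigma^{-1}\bar A,Y)$, where $\bar A$ is the augmentation ideal. By instability, every such homomorphism kills the admissible Steenrod monomials of length at least two. These monomials span the kernel of the surjection $\Sigma^{-1}\bar A\to H$ given by acting on $x^{-1}\in\mathbb F[x^{\pm1}]$, since $Sq^{n+1}x^{-1}=x^n$.

The dual of the coalgebra $H$ is an exterior algebra. Hence the cobar cohomology of $H$ is polynomial on the $[x_i]$, and its length-two part has basis $x_i\otimes x_j$ with $i\le j$. We have $\nu\partial=0$, and $\nu$ sends these basis elements to distinct powers of $x$. Therefore
$$0\to F\to\bar H\xrightarrow{\ \partial\ }\bar H^{\otimes2}\xrightarrow{(\partial,\nu)}\bar H^{\otimes3}\oplus\bar H\to Y\to0 \tag{4.3}$$
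is exact, where $Y$ is defined as the cokernel.

The splice of (4.2) and (4.1) maps to (4.3). The map is the identity on the first $F$, the inclusions on the next two terms, and $v\mapsto(0,v)$ on the second $F$. It induces $\iota:\Sigma\mathbb F\to Y$, sending the generator to the class of $(0,x)$. Thus $\mathbf ah_1$ is the image of $\iota_*h_1\in\operatorname{Ext}^1_A(\Sigma^{-1}\mathbb F,Y)$ under the three connecting homomorphisms of (4.3).

Suppose $\mathbf ah_1=0$. By (ii), the last two of these connecting homomorphisms are injective. So $\iota_*h_1$ lifts to $\operatorname{Ext}_A^1(\Sigma^{-1}\mathbb F,\bar H^{\otimes3}\oplus\bar H)$. Under (iii), $h_1$ corresponds to the nonzero map $\pi:H\to\Sigma\mathbb F$. Hence $\iota\pi$ lifts to an $A$-linear map
$$(\varphi_1,\varphi_2):H\to\bar H^{\otimes3}\oplus\bar H.$$

In degree one we must have $\varphi_2(x)=x$. By (i), $\varphi_2(x^n)=x^n$ for all $n\ge1$. Also by (i), $\varphi_1=\varepsilon\bar\Delta_3$ for some $\varepsilon\in\mathbb F$, where $\bar\Delta_r$ is the iterated reduced coproduct into $\bar H^{\otimes r}$. This is because only the linear form involving all three variables survives projection to $\bar H^{\otimes3}$. Since $\pi(x^n)=0$ for $n\geq2$, we conclude that
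$$(\varepsilon\bar\Delta_3x^n,\ x^n)\in\operatorname{im}(\partial,\nu)\qquad\text{for all }n\ge2.$$

If $\varepsilon=1$, take $n=15$. Then $\bar\Delta_3x^{15}$ is a coboundary. But $\partial\bar\Delta_3x^{15}=3\bar\Delta_4x^{15}$ is nonzero, because it contains $x\otimes x^2\otimes x^4\otimes x^8$.

If $\varepsilon=0$, take $n=7$. Then $x^7=\nu(f)$ for a $2$-cocycle $f$ of degree $7$. Since $7$ is not a sum of two powers of two, $f$ is a coboundary, so $\nu(f)=0$.

Both cases are impossible, so $\mathbf ah_1\ne0$.

Finally, let $k\ge7$. Consider a $4$-cocycle on a free resolution of $\Sigma^{-1}\mathbb F$, with values in $F^{\ge2^k}$. By (E2), adding coboundaries pushes its values successively into $F^{\ge2^{k+1}}$, $F^{\ge2^{k+2}}$, and so on. The sum of the correcting cochains is finite in each degree. So $\operatorname{Ext}^4_A(\Sigma^{-1}\mathbb F,F^{\ge2^k})=0$, and the second assertion follows from the long exact sequence. ∎

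The next lemma is needed only for part 2 of Theorem B. For $X=\mathbb F$ it is a theorem of Davis [Da].

**Lemma 4.2.** *If $X$ is a finite $A$-module and $0\ne z\in\operatorname{Ext}_A^s(\Sigma^r\mathbb F,X)$, then $zh_j\ne0$ for all large $j$.*

*Proof.* The dual Steenrod algebra represents the group of series $f=x+\sum_{b\ge1}\xi_bx^{2^b}$ under composition, with $|\xi_b|=2^b-1$. After dualizing and shifting, $z$ is represented by a polynomial group cocycle of some degree $t$, with values in a representation concentrated in degrees $[0,w]$. The class $h_j$ is the homomorphism $h=\xi_1^{2^j}$.

Adjoin a variable $\tau$ of degree one and put $g=x+\tau x^2$. Then
$$f^g:=g^{-1}fg=x+\sum_{c\ge0,\ b\ge1}\tau^{2^c-1}\xi_b^{2^c}(x+\tau x^2)^{2^{b+c}}.$$
(With the opposite convention for the group law, replace $g$ by its inverse.) In each monomial of each coefficient of $f^g$, the $\tau$-degree is at most three times the $\xi$-degree.

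For cochains $y$ of length $l$ put
$$y^g(f_1,\dots,f_l)=g\cdot y(f_1^g,\dots,f_l^g),$$
$$(\kappa y)(f_1,\dots,f_{l-1})=\sum_{i=0}^{l-1}y(f_1,\dots,f_i,g,f_{i+1}^g,\dots,f_{l-1}^g).$$
The usual homotopy formula for inner automorphisms is $y^g+y=d\kappa y+\kappa dy$.

Suppose $dy=z\cup h$, with $y$ of degree $t+2^j$. Since $h(f^g)=h(f)$ and $h(g)=\tau^{2^j}$, the formula becomes
$$y^g+y=d\kappa y+(\kappa z)\cup h+\tau^{2^j}z.$$
Take $2^j>3t+w$. A term of $y^g$ with $\tau$-degree $2^j$ would have $\xi$-degree at most $t$, and hence $\tau$-degree at most $3t+w$. So there is no such term. There is none in $y$ or in $(\kappa z)\cup h$ either, since $\kappa z$ has degree $t$. Comparing coefficients of $\tau^{2^j}$ shows that $z$ is a coboundary, a contradiction. ∎

## 5. Proof of Theorem B

Fix $k\ge7$, and put $N=2^k-1$ and $K=2^{k-1}$.

### Duality

For a finite module $X$, the lambda complex of its dual is $X\otimes\Lambda$, with
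$$d(vy)=v\,dy+\sum_{i\ge1}\big(\chi(Sq^i)v\big)\mu_iy,$$
where $\chi$ is the conjugation of $A$. It computes $\operatorname{Ext}_A^*(\Sigma^r\mathbb F,X)$, with $r=|v|-\deg y$.

In $H/(x^{2^k})$, every positive square landing in degree $N$ vanishes, because $\binom{N-i}{i}$ is even for $i>0$. So $Sq^i$ and $\chi(Sq^i)$ are adjoint under the Poincaré pairing. Thus, for $n\le m\le N$, the coefficient of $x^m$ in $\chi(Sq)x^n$ is
$$c(n,m):=\binom{N-m}{m-n}\equiv\binom{-m-1}{m-n}\pmod 2.$$
Hence $x^n\mapsto e_{N-n}$ identifies $(H/(x^{2^k}))\otimes\Lambda$ with the part of $L(H)$ on cells at most $N$.

We have $\alpha(N-n)=k-\alpha(n)$. So the sequence (4.2), truncated to degrees at most $N$ and tensored with $\Lambda$, is identified with the part on cells at most $N$ of
$$0\to L(G_{k-1})\to L(M_{k-1}/M_{k-3})\to L(G_{k-2})\to0. \tag{5.1}$$

We now compute the image of $\mathbf b$ under truncation. It is the class of the following quotient of (4.1):
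$$0\to G_2/G_2^{\ge2^k}\to(F_k\otimes F_k)^{\Sigma_2}\to F_{k+1}\to\Sigma\mathbb F\to0.$$
Recall that $\chi(Sq)x_l=\sum_{i\ge l}x_i$. Lift the generator of $\Sigma\mathbb F$ to $x_0$. Its differential is $\sum_{l<k}x_{l+1}\mu_{2^{l+1}-1}$, which lifts to $\sum_{l<k}(x_l\otimes x_l)\mu_{2^{l+1}-1}$. Differentiate again and read off the coefficients of $x_i\otimes x_j+x_j\otimes x_i$. This shows that $\mathbf b$ corresponds to the cycle
$$b_k=\sum_{0\le l\le i<j\le k-1}e_{N-2^i-2^j}\ \mu_{2^i+2^j-2^{l+1}}\ \mu_{2^{l+1}-1}\ \in L(G_{k-2}), \tag{5.2}$$
of degree $2^k-2$.

### An unstable representative of $b_k\mu_2$

Write $\equiv$ for congruence modulo $L^u(G_{k-2})$. The cells of $G_{k-2}$ below $K$ are
$$f_i=e_{K-1-2^i}\qquad(0\le i\le k-2),$$
and (2.2) gives $df_r=\sum_{i>r}f_i\mu_{2^i-2^r}$. For $2\le n\le K$, define a chain of degree $N-n$ by
$$W_n=\sum_{\substack{0\le i\le k-2\\ n\le2^{i+1}}}f_i\,\mu_{K+2^i-n}.$$

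The terms of (5.2) with $j\le k-2$ lie in $L^u(G_{k-2})$ by Lemma 2.1, because $2^i+2^j\le3\cdot2^{k-3}$. The terms with $j=k-1$ add up to $\sum_{l=0}^{k-2}W_{2^{l+1}}\mu_{2^{l+1}-1}$. Since $c(1,m)=1$ exactly when $m$ is a power of two,
$$b_k\equiv\sum_{1<m\le K}c(1,m)\,W_m\mu_{m-1}. \tag{5.3}$$

**Lemma 5.1.** *For $2\le n\le K$,*
$$dW_n\equiv\sum_{n<m\le K}c(n,m)\,W_m\mu_{m-n}.$$

*Proof.* If $n>2^{i+1}$, the cell $f_i$ occurs on neither side. Otherwise its coefficient in $dW_n$ is
$$d\mu_{K+2^i-n}+\sum_{r<i,\ n\le2^{r+1}}\mu_{2^i-2^r}\,\mu_{K+2^r-n}. \tag{5.4}$$
Each product in the sum is inadmissible, since $K+2^r-n\ge K-2^r\ge2(2^i-2^r)$.

The admissible pairs of this degree that lie outside $\Lambda(K-1-2^i)$ are exactly
$$\mu_{K+2^i-m}\,\mu_{m-n},\qquad n<m\le2^{i+1}.$$
We must show that each has coefficient $c(n,m)$ in (5.4). Put $\ell=m-n-2^{i+1}$, and note that $\ell\le-n\le-2$. By (2.1), the coefficient is
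$$\sum_{r=0}^i\binom{K+2^r-m-1}{\ell+2^{r+1}}.$$
The term $r=i$ comes from $d\mu_{K+2^i-n}$. Terms with $n>2^{r+1}$ have negative lower entry, so including them changes nothing.

All lower entries are less than $K$, so modulo $2$ we may remove $K$ from the upper entries. The sum is then the coefficient of $v^\ell$ in the Laurent series
$$(1+v)^{-m-1}\sum_{r=0}^i\Big(\frac{1+v}{v^2}\Big)^{2^r}=(1+v)^{-m-1}\big(v^{-2^{i+1}}+v^{-1}\big).$$
The equality holds because the sum telescopes in characteristic two. Since $\ell\le-2$, the term $v^{-1}$ contributes nothing. The other term contributes $\binom{-m-1}{m-n}=c(n,m)$. ∎

**Lemma 5.2.** *For $2\le m\le K$, the following holds in $\Lambda$:*
$$\sum_{j\ge1,\ 2^j\le m}c(2^j-1,m)\,\mu_{m+1-2^j}\,\mu_{2^j}=0.$$

*Proof.* By (2.2), in $L(H)$ we have $de_N=0$ and
$$de_{2^k}=\sum_{j=0}^{k-1}e_{N-(2^j-1)}\mu_{2^j}.$$
The stated sum is the coefficient of $e_{N-m}$ in $d^2e_{2^k}=0$. ∎

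**Proposition 5.3.** *The cycle*
$$z_k=b_k\mu_2+d\Big(\sum_{j=2}^{k-1}W_{2^j-1}\,\mu_{2^j}\Big),$$
*of length $3$ and degree $2^k$, lies in $L^u(G_{k-2})$.*

*Proof.* By Lemma 2.1 we may multiply the congruence (5.3) on the right by $\mu_2$. We may also multiply the congruence of Lemma 5.1, for $n=2^j-1$, by $\mu_{2^j}$, since its degree is $2^k-2^j\ge2^j$. Adding the results gives
$$z_k\equiv\sum_{m=2}^KW_m\sum_{j\ge1,\ 2^j\le m}c(2^j-1,m)\,\mu_{m+1-2^j}\,\mu_{2^j}.$$
The right side is zero by Lemma 5.2. ∎

### Completion of the proof

Let $s\ge3$. By Proposition 4.1 and Lemma 4.2, choose $J=(j_1,\dots,j_{s-3})$ such that $\mathbf ah_1h_J$ is nonzero with coefficients in $F_7$. For $s=3$, $J$ is empty. The class is then nonzero with coefficients in $F_k$ for every $k\ge7$, because $F\to F_7$ factors through $F_k$.

Put $u=|J|$, and take any $k\ge7$ with $u<2^{k-2}-1$. By Proposition 5.3 and Lemma 2.1,
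$$z=z_k\,\mu_{2^{j_1}}\cdots\mu_{2^{j_{s-3}}}$$
is a cycle in $L^u(G_{k-2})$ of length $s$ and degree $2^k+u$. In $L(G_{k-2})$ it represents the image of $\mathbf bh_1h_J$.

The inclusion $L^u\subset L$ commutes with connecting homomorphisms. By (5.1), the image of $\delta[z]$ in the cohomology of $L(G_{k-1})$ is therefore the image of $\mathbf ah_1h_J$ under the inclusion
$$F_k\otimes\Lambda\subset L(G_{k-1}).$$
The first cell of $G_{k-1}$ above $N$ is $2^k+2^{k-2}-1$. So this inclusion is an equality in degree $2^k+u$, and $\delta[z]\ne0$.

For $s=3$ we have $u=0$, and every $k\ge7$ is allowed. This proves both parts of Theorem B. ∎

**Remark.** For $k=7$, (E2) shows that $\mathbf ah_1$ is carried by $D_3$ on the top class $x^{64}$ of $F_7$, which corresponds to $e_{63}$. Thus the class $e_{63}D_3$ is nonzero for $G_6$ but dies for $H$. Applying the Kahn–Priddy map gives $h_6D_3=0$, in agreement with [Li2].

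## 6. Proof of Corollary C

The weight filtration of $L^u(H)$ is finite in each degree. Its spectral sequence has first page $\bigoplus_nE^{s,t}(G_n)$ and first differential $\delta$, and it converges to $E^{s,t}(H)$. Put
$$\operatorname{def}(s,t)=\sum_n\dim E^{s,t}(G_n)-\dim E^{s,t}(H)\ \ge0.$$
Theorem A gives $\operatorname{def}(s,t)=0$ for $s\le2$. A nonzero $\delta$ leaving bidegree $(s,t)$ makes both $\operatorname{def}(s,t)$ and $\operatorname{def}(s+1,t)$ positive. So Theorem B proves the assertions for $\mathbb RP^\infty$.

For the complex case, let $M$ be $\bar H$ or $G_n$ with $n\ge1$. Put $M^{\rm ev}=Sq_0M$ and $M^{\rm odd}=M/M^{\rm ev}$. Then
$$\bar H^{\rm odd}=\tilde H^*(\Sigma\mathbb CP^\infty_+),$$
with weight quotients $G_n^{\rm odd}$. The disjoint base point contributes the direct summand $G_1^{\rm odd}=\Sigma\mathbb F$, which does not affect the question.

The quasi-isomorphism of Lemma 2.2 factors through $L^u(M^{\rm odd})$. So $E^{s,t}(M^{\rm odd})\to E^{s,t}(M)$ is always onto, and
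$$\dim E^{s,t}(M^{\rm odd})=\dim E^{s,t}(M)+\dim E^{s-1,t}(M^{\rm ev}).$$
Moreover $G_n^{\rm ev}\cong\Omega G_{n+1}$ and $\mathbb F\oplus\bar H^{\rm ev}\cong\Omega\bar H$. For $t\ge1$, Lemma 2.2 therefore gives
$$E^{s-1,t}(G_n^{\rm ev})\cong E^{s-1,t+1}(G_{n+1}),\qquad E^{s-1,t}(\bar H^{\rm ev})\cong E^{s-1,t+1}(H).$$
The free modules $G_0$ and $G_1$ contribute only in degrees $0$ and $1$ respectively. Hence, for $t\ge1$, the corresponding defect for $\Sigma\mathbb CP^\infty$ equals
$$\operatorname{def}(s,t)+\operatorname{def}(s-1,t+1).$$
It vanishes for $s\le2$ and is positive whenever $\operatorname{def}(s,t)$ is. For $t=0$ there is nothing to prove. ∎
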